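\documentclass[11pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{mathtools,amssymb}
\swapnumbers
\usepackage{hyperref}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\title{Cofreeness of the Lubin-Tate ring via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\phi}{\varphi}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Witt}{\mathbb{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
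\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\oP}{\overline{P}}
\newcommand{\dfn}{\textbf}

\begin{abstract}
We give a short proof of the theorem of Burklund, Schlank, and Yuan
that the Lubin-Tate ring of a perfect algebra $A$ is the cofree
$\T$-algebra on $A$.  The $p$th Adams operation acts on the cofree
algebra by a coordinatewise Frobenius, and so is bijective there.  The
theorem follows from this by Nakayama's lemma.
\end{abstract}

\maketitle

\section{Introduction}

This note deduces the cofreeness of the Lubin-Tate ring from one
identity between power operations, together with Nakayama's lemma.

Throughout, $\kappa$ is a perfect field of characteristic $p$, and
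$\Gamma/\kappa$ is a one-dimensional commutative formal group of
finite height $h$.  The \dfn{Lubin-Tate ring}
$\O\approx\Witt_p\kappa[\![u_1,\dots,u_{h-1}]\!]$ classifies
deformations of $\Gamma$ \cite{LT66}, and we write $\m$ for its
maximal ideal.  It is $\pi_0$ of a commutative ring spectrum $E$, the
\dfn{Morava $E$-theory} of $\Gamma/\kappa$ \cite{GH04}.

\subsection{Power operations in Morava $E$-theory}

The operations which act on $\pi_0$ of a $K(h)$-local commutative
$E$-algebra are encoded by Rezk's monad $\T$ on $\O$-modules
\cite{Rez09}.  A \dfn{$\T$-algebra} is a commutative $\O$-algebra
equipped with these operations.  For $p$-adic $K$-theory it is a
$\delta$-ring over $\mathbb{Z}_p$.

Each perfect $\kappa$-algebra $A$ has its own Lubin-Tate spectrum
$E(A)$, which is a $K(h)$-local commutative $E$-algebra
\cite[\S5]{Lur18}, \cite[Thm.\ 2.38]{BSY22}.  This gives a $\T$-algebra
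\begin{equation}\label{eq:OA}
  \O(A)=\pi_0E(A)\approx \Witt_pA[\![u_1,\dots,u_{h-1}]\!],
  \qquad \m\O(A)=(p,u_1,\dots,u_{h-1}),
\end{equation}
with $\O(\kappa)=\O$.

\subsection{Cofreeness and its proofs}

The theorem in question is the following.

\begin{thm}[Cofreeness]\label{thm:cofree}
Let $A$ be a perfect $\kappa$-algebra and $R$ a $\T$-algebra.
Reduction modulo $\m$ is a bijection
\[
  \Hom_{\Alg_\T}(R,\O(A))\xrightarrow{\sim}\Hom_{\CAlg_\kappa}(R/\m R,A).
\]
In particular,
$\Hom_{\Alg_\T}(R,\O)\approx\Hom_{\CAlg_\kappa}(R/\m R,\kappa)$.
\end{thm}

The case $A=\kappa$, $R=E^\vee_0MU$ is the classification of
$H_\infty$ complex orientations by Ando \cite{And95} and Zhu
\cite{Zhu20}.  The general statement is due to Burklund, Schlank, and
Yuan \cite[Thm.\ 3.4]{BSY22}, whose argument involves an induction
across chromatic heights and computations of Hahn.  Rezk has given two
further proofs.  The first \cite{Rez26a}, announced in 2019 for
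$A=\kappa$, adapts the method of Ando and Zhu.  The second
\cite{Rez26b} studies the Witt filtration, using ghost components and
the self-duality of the free $\T$-algebra as a Hopf algebra.  Both of
these papers also report a proof by Mathew which uses animated
$p$-derivations; we know it only from those reports.

Our argument uses almost nothing about $\O(A)$, and proves the theorem
in the following form.

\begin{thm}\label{thm:general}
Let $S$ be an $\m$-adically complete $\T$-algebra such that
$A=S/\m S$ is perfect.  Then for every $\T$-algebra $R$, reduction
modulo $\m$ is a bijection
\[
  \Hom_{\Alg_\T}(R,S)\xrightarrow{\sim}\Hom_{\CAlg_\kappa}(R/\m R,A).
\]
\end{thm}

\subsection{Idea of the proof}

For formal reasons there is a cofree $\T$-algebra $W$ on $A$, and the
projection $S\ra A$ factors as
\[
  S\xrightarrow{\eta}W\xrightarrow{\epsilon}A,
\]
where $\eta$ is a map of $\T$-algebras.  We need $\eta$ to be
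bijective.  Put $N=\Ker\eta$ and $J=\Ker\epsilon$.

Multiplication by $p$ on formal groups gives every $\T$-algebra an
Adams operation $\psi$, which is the $p^h$th power map modulo $\m$.
The main point is to evaluate $\psi$ \emph{on the cofree algebra $W$}.
Because $\psi$ commutes with all power operations, up to an
automorphism of $E$, it acts on each coordinate of $W$ through a
Frobenius of $A$.  So it is bijective on $W$, and this leads to
\[
  N\subseteq\psi(N)\subseteq\m N,
  \qquad
  J\subseteq\psi(J)\subseteq\m W+J^2.
\]
The first chain of inclusions makes $\eta$ injective, and the second
makes it surjective.

\subsection{Comparison with earlier arguments}

The closest argument is that of \cite{Rez26a}.  We take from it the
idea of using $\psi$, an operation which goes back to \cite{And95}.
The congruence for $\psi$ modulo $\m$, and its commutation with the
\emph{additive} operations, appear in \cite[\S3]{Rez26a}; both are
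proved below, in the sharper forms we need.  The cofree algebra and its
coordinates are taken from \cite{BSY22} and \cite{Rez26b}.  What we add
is the computation of $\psi$ on the cofree algebra
\eqref{cor:bijective}, and the deduction of the theorem from it.

The proof in \cite{Rez26a} constructs the map $R\ra\O(A)$ by hand.  It
reduces to free $\T$-algebras, uses that these are polynomial rings to
choose a lift, and corrects the lift by a contraction argument until it
commutes with $\psi$.  A second use of the contraction argument, over
each of Strickland's rings, shows that the result commutes with the
other operations.  For general $A$ it also computes $\psi$ on $\O(A)$
by means of spherical Witt vectors.  None of these steps occurs here,
since $\eta$ exists and preserves all operations from the start.
Unlike \cite{BSY22} and \cite{Rez26b}, we also need no information
about the graded pieces of the Witt filtration, or about how $p$ and
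the $u_i$ act on them.

We do take as known the foundations of the subject, as \cite{Rez26a}
does.  These are the formal properties of $\T$, the character theory of
\cite{HKR00}, and the description of additive power operations by
isogenies \eqref{thm:isogenies}.

\subsection{Structure of this paper}

In \S\ref{sec:nakayama} we record the form of Nakayama's lemma that we
use.  We describe cofree $\T$-algebras in \S\ref{sec:cofree}, and
compute the Adams operation on them in \S\ref{sec:adams}.  The two
theorems are proved in \S\ref{sec:proof}.

\section{Nakayama's lemma}\label{sec:nakayama}

A ring $S$ is \dfn{$I$-adically complete} if $S\ra\lim_n S/I^n$ is
bijective.  The following is standard (compare \cite[10.23]{AM69}).

\begin{lemma}\label{lemma:nakayama}
Let $f\colon S\ra W$ be a homomorphism of commutative rings, and let
$I\subseteq S$ and $J\subseteq W$ be ideals.  Suppose that $S$ is
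$I$-adically complete, that $\bigcap_nJ^n=0$, and that
\[
  W=f(S)+J,\qquad J=f(I)W+J^2.
\]
Then $f$ is surjective.
\end{lemma}
\begin{proof}
Substituting the first equation in the second gives $J=f(I)+J^2$.
Hence $J^n=f(I^n)+J^{n+1}$ for all $n\geq0$.  Given $w\in W$, we can
therefore choose $s_n\in I^n$ inductively so that
$w-f(s_0+\dots+s_n)\in J^{n+1}$.  Then $s=\sum s_n$ converges in $S$,
and $w-f(s)\in\bigcap_nJ^n=0$.
\end{proof}

\section{Cofree algebras}\label{sec:cofree}

Unadorned tensor products are over $\O$.  Write $C_m=E^0B\Sigma_m$.
This is a finite free $\O$-module \cite[\S3]{Str98}, and the external
product $\boxtimes$ identifies $C_i\otimes C_j$ with
$E^0B(\Sigma_i\times\Sigma_j)$.  The ring $C_m$ is local, because $\O$
is local and $B\Sigma_m$ is connected.

\subsection{Total power operations}

We recall some facts from \cite[\S\S3--4]{Rez09}.  The free
$\T$-algebra on one generator $x$ is
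\[
  F=\bigoplus_{m\geq0}F_m,\qquad
  F_m=E^\vee_0B\Sigma_m=\Hom_\O(C_m,\O),
\]
with product dual to the restriction maps $C_{i+j}\ra C_i\otimes C_j$.
An element $r$ of a $\T$-algebra $R$ determines a map $F\ra R$ with
$x\mapsto r$.  Its restriction to $F_m$ is the \dfn{total power
operation} $P_m(r)\in C_m\otimes R$.  We have
\begin{gather}
  P_0(r)=1,\qquad P_1(r)=r,\qquad
  P_{i+j}(r)|_{\Sigma_i\times\Sigma_j}=P_i(r)\boxtimes P_j(r),
  \label{eq:restriction}\\
  P_m(rr')=P_m(r)P_m(r'),\qquad
  P_m(r+r')=\sum_{i+j=m}\Tr_{\Sigma_i\times\Sigma_j}^{\Sigma_m}
     \bigl(P_i(r)\boxtimes P_j(r')\bigr).
  \label{eq:sum-product}
\end{gather}
(These are the usual identities in $\pi_0$ of a $K(h)$-local
commutative $E$-algebra \cite[VIII.1]{BMMS86}.  Free $\T$-algebras
embed in such rings, so the identities hold in every $\T$-algebra.)  In
particular, $P_m(r)$ restricts to $r^m$ on the trivial subgroup.

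\subsection{Coordinates on a cofree algebra}

The forgetful functor $\Alg_\T\ra\CAlg_\O$ preserves colimits and has a
right adjoint \cite[\S4]{Rez09}, which we denote by $\Witt$.  We call
$\Witt(A)$ the \dfn{cofree $\T$-algebra} on $A$, and write
$\epsilon\colon\Witt(A)\ra A$ for the counit, a map of $\O$-algebras.
As a set,
\[
  \Witt(A)=\Hom_{\Alg_\T}(F,\Witt(A))=\Hom_{\CAlg_\O}(F,A).
\]
In other words, if we define the \dfn{coordinates} of $w\in\Witt(A)$ by
\[
  w_m=(\id\otimes\epsilon)P_m(w)\in C_m\otimes A,
\]
then $w\mapsto(w_m)_{m\geq0}$ is a bijection from $\Witt(A)$ to the set
of sequences satisfying
\begin{equation}\label{eq:coordinates}
  w_0=1,\qquad w_{i+j}|_{\Sigma_i\times\Sigma_j}=w_i\boxtimes w_j.
\end{equation}

\begin{lemma}\label{lemma:separated}
Let $A$ be a $\kappa$-algebra, and let $J$ be the kernel of
$\epsilon\colon\Witt(A)\ra A$.  Then $\bigcap_nJ^n=0$.
\end{lemma}
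\begin{proof}
The ring $C_m\otimes\kappa$ is local and finite dimensional over
$\kappa$, so its augmentation ideal $\mathfrak{a}_m$ is nilpotent.  If
$w\in J$ and $m\geq1$, then $w_m$ restricts to $\epsilon(w)^m=0$ on the
trivial subgroup, and so $w_m\in\mathfrak{a}_m\otimes_\kappa A$.

Given $M$, choose $n\geq1$ with $\mathfrak{a}_m^n=0$ for
$1\leq m\leq M$.  By \eqref{eq:sum-product}, the set of $w$ with
$w_1=\dots=w_M=0$ contains every product of $n$ elements of $J$, and is
closed under addition.  Hence it contains $J^n$.  Thus every element of
$\bigcap_nJ^n$ has coordinates $(1,0,0,\dots)$, and this ideal has only
one element.
\end{proof}

\section{The Adams operation}\label{sec:adams}

\subsection{The transfer ideal}

For $m\geq1$, let $T_m\subseteq C_m$ be the sum of the images of the
transfers from $\Sigma_i\times\Sigma_{m-i}$, for $0<i<m$.  It is an
ideal.  If $m$ is not a power of $p$, then one of these subgroups has
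index prime to $p$, and $T_m=C_m$.  The map
\begin{equation}\label{eq:detection}
  C_m\ra C_m/T_m\times\prod_{0<i<m}C_i\otimes C_{m-i}
\end{equation}
given by projection and restriction is injective.  Indeed, as $C_m$ is
torsion free, an element is determined by its character, a class
function on commuting $h$-tuples of elements of $p$-power order in
$\Sigma_m$ \cite[Thm.\ C]{HKR00}.  Characters of elements of $T_m$
vanish on tuples which generate a transitive subgroup
\cite[Thm.\ D]{HKR00}, and every other tuple is conjugate into some
$\Sigma_i\times\Sigma_{m-i}$.

\subsection{Isogenies}

Write $\phi$ for the $p$th power map in characteristic $p$, and $\Fr$
for the relative Frobenius of a formal group.  Let $B$ be a complete
noetherian local ring with residue field $k$ of characteristic $p$.  A
\dfn{deformation} $\cG=(G,i,\gamma)$ over $B$ consists of a formal
group $G/B$, a homomorphism $i\colon\kappa\ra k$, and an isomorphism
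$\gamma\colon i^*\Gamma\ra G_k$.  It is classified by a local
homomorphism $\O\ra B$, and for an $\O$-algebra $R$ we write
$R_\cG=B\otimes R$ for the base change along this map.  An
\dfn{isogeny} $g\colon\cG\ra\cG'$ of degree $p^d$ is a homomorphism
$g\colon G\ra G'$ such that $i'=i\phi^d$ and
$g_k\circ\gamma=\gamma'\circ\Fr^d$.

Set $\O_d=C_{p^d}/T_{p^d}$, and write $\oP_d(r)\in\O_d\otimes R$ for
the image of $P_{p^d}(r)$.  We quote the following from
\cite[Thms.\ 1.1, 9.2]{Str98} and \cite[Thm.\ B, \S\S11--12]{Rez09};
see also \cite{Str97} and \cite{AHS04}.

\begin{thm}[Strickland; Ando-Hopkins-Strickland; Rezk]
\label{thm:isogenies}
\mbox{}
\begin{enumerate}
\item Local homomorphisms $\O_d\ra B$ classify isogenies of degree
  $p^d$ over $B$ up to isomorphism.  Equivalently, by passing to source
  and kernel, they classify deformations equipped with a subgroup of
  rank $p^d$.  The universal example is the base change of the
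  universal deformation to the $\O$-algebra $\O_d$, equipped with the
  divisor of the permutation representation of $\Sigma_{p^d}$.
\item Let $R$ be a $\T$-algebra.  An isogeny $g\colon\cG\ra\cG'$,
  classified by $\chi_g\colon\O_d\ra B$, induces a map of $B$-algebras
  \[
    g^*\colon R_{\cG'}\ra R_\cG,\qquad
    g^*(1\otimes r)=(\chi_g\otimes\id)\oP_d(r).
  \]
  For composable isogenies we have $(g'\circ g)^*=g^*\circ(g')^*$.
\end{enumerate}
\end{thm}

\subsection{Multiplication by $p$}

As $\Gamma$ has height $h$, we have $[p]=\tau\circ\Fr^h$ for an
isomorphism $\tau\colon(\phi^h)^*\Gamma\ra\Gamma$.  So for any
deformation $\cG=(G,i,\gamma)$, multiplication by $p$ on $G$ is an
isogeny of degree $p^h$,
\[
  [p]\colon\cG\ra\cG^\sigma,\qquad\text{where}\quad
  \cG^\sigma=(G,\;i\phi^h,\;\gamma\circ i^*\tau).
\]
The homomorphism underlying an isogeny $g\colon\cG\ra\cG'$ also defines
an isogeny $g^\sigma\colon\cG^\sigma\ra(\cG')^\sigma$, by naturality of
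Frobenius.  Since homomorphisms commute with multiplication by $p$,
\begin{equation}\label{eq:central}
  [p]\circ g=g^\sigma\circ[p].
\end{equation}

The pair $(\phi^h,\tau)$ is an automorphism of $(\kappa,\Gamma)$, and so
induces an automorphism $\sigma$ of the ring spectrum $E$ \cite{GH04}.
On $\O$ this is the map classifying $\cG_\univ^\sigma$, which reduces to
$\phi^h$ on $\kappa$.  On $E^0\mathbb{CP}^\infty$ it is given by the
resulting isomorphism $\sigma^*\cG_\univ\approx\cG_\univ^\sigma$.  It
acts on the rings $C_m$ compatibly with restrictions, external
products, and transfers, and hence it acts on $\O_d$.  The divisor
$\Spf E^0\mathbb{P}(V)$ of a vector bundle $V$ is natural in the ring
spectrum $E$.  Therefore, by \eqref{thm:isogenies}(1), if $g$ is the
universal isogeny over $\O_d$, then $\sigma\colon\O_d\ra\O_d$
classifies $g^\sigma$.  (For the Honda formal group over
$\mathbb{F}_p$, the automorphism $\sigma$ is the identity.)

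\subsection{The operation $\psi$}

Let $q\colon\O_h\ra\O$ be the $\O$-algebra map which classifies
$[p]\colon\cG_\univ\ra\cG_\univ^\sigma$.  The \dfn{Adams operation} on
a $\T$-algebra $R$ is
\[
  \psi\colon R\ra R,\qquad \psi(r)=(q\otimes\id)\oP_h(r).
\]
It is natural in $R$.  For any deformation $\cG$, the isogeny $[p]$ is
a base change of the one classified by $q$, and so
$[p]^*\colon R_{\cG^\sigma}\ra R_\cG$ is given by
\begin{equation}\label{eq:p-star}
  [p]^*(b\otimes r)=b\otimes\psi(r).
\end{equation}
The case $\cG=\cG_\univ$ shows that $\psi$ is a ring homomorphism, and
that $\psi(ar)=\sigma(a)\psi(r)$ for $a\in\O$.

\begin{lemma}\label{lemma:congruence}
Let $R$ be a $\T$-algebra, and let $N$ be either $R$ itself or the
kernel of a map of $\T$-algebras $R\ra R'$.  Then
\[
  \psi(r)\equiv r^{p^h}\mod \m N\qquad\text{for all $r\in N$.}
\]
\end{lemma}
\begin{proof}
Since $C_{p^h}$ is free, we have $P_{p^h}(r)\in C_{p^h}\otimes N$.
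Each of $\psi(r)$ and $r^{p^h}$ is obtained from this element by
applying an $\O$-algebra map $C_{p^h}\ra\O$ to the first factor.  The
local ring $C_{p^h}$ has only one $\O$-algebra map to $\kappa$, so the
difference of the two maps takes values in $\m$.
\end{proof}

\begin{prop}\label{prop:commute}
For every $\T$-algebra $R$, every $r\in R$, and every $m\geq0$,
\[
  P_m(\psi(r))=(\sigma\otimes\psi)P_m(r)\qquad\text{in $C_m\otimes R$.}
\]
\end{prop}
\begin{proof}
Let $g$ be the universal isogeny over $\O_d$, so that $\chi_g=\id$ and
$\chi_{g^\sigma}=\sigma$.  By \eqref{eq:central} we have
$g^*\circ[p]^*=[p]^*\circ(g^\sigma)^*$.  Evaluating at $1\otimes r$ and
using \eqref{eq:p-star} gives
\[
  \oP_d(\psi(r))=(\sigma\otimes\psi)\oP_d(r).
\]
Thus the desired identity holds modulo $T_m$ for every $m\geq1$.

By naturality we may assume that $R=F$.  This is a free $\O$-module, so
\eqref{eq:detection} remains injective after tensoring with it.  We now
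use induction on $m$, the case $m=0$ being trivial.  By
\eqref{eq:restriction} and the inductive hypothesis, the two sides have
the same restriction to $\Sigma_i\times\Sigma_{m-i}$ for $0<i<m$.  They
also agree modulo $T_m$, and so are equal.
\end{proof}

\begin{cor}\label{cor:bijective}
If $A$ is a perfect $\kappa$-algebra, then $\psi$ is bijective on
$\Witt(A)$.
\end{cor}
\begin{proof}
As $\m A=0$, we have $\epsilon\psi=\phi^h\epsilon$ by
\eqref{lemma:congruence}.  Applying $\id\otimes\epsilon$ to
\eqref{prop:commute}, we find that $\psi$ is given in coordinates by
\[
  \psi(w)_m=(\sigma\otimes\phi^h)(w_m).
\]
Each map $\sigma\otimes\phi^h\colon C_m\otimes A\ra C_m\otimes A$ is a
ring automorphism, with inverse $\sigma^{-1}\otimes\phi^{-h}$.  These
maps and their inverses commute with restrictions and external
products, and so preserve the set of sequences satisfying
\eqref{eq:coordinates}.
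\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of \eqref{thm:general}]
Let $W=\Witt(A)$, and let $\eta\colon S\ra W$ be the map of
$\T$-algebras for which $\epsilon\eta$ is the projection $S\ra A$.  The
map in the statement is the composite
\[
  \Hom_{\Alg_\T}(R,S)\xrightarrow{\eta_*}\Hom_{\Alg_\T}(R,W)
  \approx\Hom_{\CAlg_\O}(R,A)=\Hom_{\CAlg_\kappa}(R/\m R,A),
\]
so it is enough to show that $\eta$ is bijective.

We know that $\psi$ is bijective on $W$ \eqref{cor:bijective}.  It is
also surjective on $S$, by \eqref{lemma:nakayama} with both ideals
equal to $\m S$.  Indeed, $S=\psi(S)+\m S$ by \eqref{lemma:congruence}
since $A$ is perfect, and $\psi(\m S)S=\m S$ since $\sigma(\m)=\m$.

\textit{Injectivity.}  Let $N=\Ker\eta$, which is contained in
$\Ker(\epsilon\eta)=\m S$.  Any element of $N$ has the form $\psi(s)$
with $s\in S$.  Then $\psi(\eta(s))=\eta(\psi(s))=0$, whence $s\in N$.
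Using \eqref{lemma:congruence}, we get
\[
  N\subseteq\psi(N)\subseteq N^2+\m N=\m N.
\]
Therefore $N\subseteq\bigcap_n\m^nS=0$.

\textit{Surjectivity.}  Let $J=\Ker\epsilon$, which contains $\m W$.
Any element of $J$ has the form $\psi(w)$ with $w\in W$.  Then
$\epsilon(w)^{p^h}=\epsilon(\psi(w))=0$, whence $w\in J$.  Using
\eqref{lemma:congruence}, we get
\[
  J\subseteq\psi(J)\subseteq J^2+\m W.
\]
Thus $J=\eta(\m S)W+J^2$.  We also have $W=\eta(S)+J$ because
$\epsilon\eta$ is surjective, and $\bigcap_nJ^n=0$ by
\eqref{lemma:separated}.  So $\eta$ is surjective by
\eqref{lemma:nakayama}.
\end{proof}

\begin{proof}[Proof of \eqref{thm:cofree}]
By \eqref{eq:OA}, the $\T$-algebra $\O(A)$ is $\m$-adically complete,
and $\O(A)/\m\O(A)=A$.  Apply \eqref{thm:general}.
\end{proof}

\begin{rem}
It follows that any $S$ as in \eqref{thm:general} is isomorphic to
$\O(S/\m S)$.  Such an $S$ is therefore $p$-torsion free and has
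bijective Adams operation, two properties which are hypotheses in
\cite[\S5]{Rez26a}.  For $p$-adic $K$-theory, $\Witt$ is the functor of
$p$-typical Witt vectors \cite{Joy85}, and the formula in the proof of
\eqref{cor:bijective} says that the Witt vector Frobenius in
characteristic $p$ raises each component to the $p$th power.  In that
case \eqref{thm:general} amounts to the known classification of perfect
$p$-complete $\delta$-rings \cite[Cor.\ 2.31]{BS22}.
\end{rem}

\end{document}
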